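# Instrumental Variables with Multiple Continuous Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract:** We ask when instruments reveal the effect of one of several continuous treatments if the first stage and the outcome equation are both nonlinear and vary freely across units. Ordinary instruments do not. With two or more treatments, a population in which every effect is positive can generate the same data as one in which every effect is negative. Instruments that also rotate the selection equation, as ad valorem taxes do, can overturn this result. We give a necessary and sufficient condition on the design for identifying a positively weighted average effect, and another for identifying the distribution of potential outcomes. In competitive markets for $n\ge2$ goods with varying unit taxes, $n+1$ ad valorem rates identify the distribution of demand at every price vector. With $n$ rates, the data need not even reveal whether two goods are substitutes or complements.

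## 1 Introduction

Many outcomes depend on several endogenous continuous variables. The leading example is demand, which depends on the prices of all related goods. With a single price, Angrist, Graddy and Imbens (2000) showed that a cost shifter identifies a positively weighted average of demand slopes, even if demand and supply are nonlinear and differ arbitrarily across markets. Their theorem leaves two questions. Does it extend to several prices? And can instruments recover the average demand curve itself, without restricting heterogeneity?

The difficulty is visible with two goods. A tax on good 1 raises its price, but it also moves the price of good 2, by an amount that differs across markets. A second instrument can undo that movement on average, but not market by market. The estimated effect of the first price then contains effects of the second. Berry and Haile (2021) stress this obstacle to a treatment-effects approach to demand. It does not by itself rule out a more elaborate estimator.

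This paper answers both questions. We borrow the approach that Bhuller and Sigstad (2024) developed for two-stage least squares (2SLS) with discrete treatments. They write the estimand as a weighted sum over response types, and require own weights to be non-negative and cross weights to vanish for every type. This yields two necessary and sufficient conditions, a form of *monotonicity* and *no cross effects*. With continuous treatments, the weight on a response type is a Jacobian determinant. We show that the two conditions then become statements about linear combinations of determinants. They can be checked from the design, and they govern every estimator.

We consider $n$ treatments and two kinds of instruments. A *shift* moves the selection equation additively. A *regime* changes its slope in a known way. Unit taxes and ad valorem taxes are examples. With a single regime, the model is the usual nonparametric instrumental variables (IV) model with an invertible first stage.

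Our first result is that a positively weighted average effect of treatment 1 is identified if and only if some combination of the regimes' determinants is positive and does not involve the derivatives with respect to the other treatments. Otherwise, even a sign shared by all units is not identified. The condition requires at least $n$ regimes. Hence the single-price theorem has no extension to several prices with ordinary instruments.

Our second result is that the distribution of potential outcomes is identified if and only if some combination of the determinants equals one. This requires at least $n+1$ regimes, and any $n+1$ distinct ad valorem rates suffice. To our knowledge this is new even for one good, where two rates are enough.

Existing point identification results for these objects restrict heterogeneity. Imbens and Newey (2009) and Masten and Torgovitsky (2016) allow one first-stage unobservable per treatment. Fuertes-Pina (2026) identifies average elasticities for several prices under a control-function restriction, such as an additive first stage. Matzkin (2008), Berry and Haile (2014, 2018) and Borusyak, Chen, Hull and Lei (2026) impose index or invertibility restrictions, whose content Chen (2025) examines. Hoderlein, Holzmann and Meister (2017) and Masten (2018) study linear models with random coefficients. For one treatment, Kasy (2014) proposed that a monotone instrument with large support removes the need for such restrictions, but a corrigendum showed that it does not (Hoderlein, Holzmann, Kasy and Meister 2017). Costa and Gunsilius (2026) study bounds. We allow infinite-dimensional heterogeneity in both equations and ask more of the instruments.

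Several ingredients come from elsewhere. Weighting by the inverse density of an instrument follows Lewbel (2007), and integrating out an instrument appears in Hoderlein, Holzmann and Meister (2017) and Berry and Haile (2018). Our Proposition 1 is a change of variables of the Kac–Rice kind (Azaïs and Wschebor 2009). Navjeevan, Pinto and Santos (2023) and Goff (2024) characterize identification through signed combinations of instrument values. Bresnahan (1982) uses rotations to identify conduct, and Zoutman, Gavrilova and Hopland (2018) use the fact that taxes act only through net prices. Our counterexample draws on the fact, familiar from nonlinear elasticity, that oscillations average out of determinants (Ball 1977).

Section 2 gives the general results and Section 3 their special cases. Section 4 discusses what remains when the conditions fail, and Section 5 applies the results to demand. Section 6 concludes. All proofs are in the Appendix.

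## 2 Continuous Treatments with Heterogeneous Effects

### 2.1 Definitions

A randomly drawn unit has treatments $X\in\mathbb R^n$, a continuously differentiable potential outcome function $Y(\cdot)$, and outcome $Y=Y(X)$. The effect of treatment 1 at $x$ is $\partial_1Y(x)$. We write $x_{-1}$ for the other coordinates and $e_k$ for the $k$th unit vector.

The instruments are a shift $T\in\mathbb R^n$ and a regime $R\in\{1,\dots,L\}$. Regime $r$ comes with a known $n\times n$ matrix $Q_r$. Treatments solve
$$
Q_RX+c(X)=T. \tag{1}
$$
The unobserved, continuously differentiable function $c:\mathbb R^n\to\mathbb R^n$ is the unit's *response type*. Its Jacobian $\nabla c$ has $k$th column $\partial_kc$. The researcher observes $(Y,X,T,R)$, and hence also $M\equiv T-Q_RX=c(X)$.

If $L=1$ and $Q_1=0$, equation (1) only says that $c$ is the inverse of the unit's first stage. With several regimes, it says that the regime enters in a known way. For instance, an agent who maximizes a concave benefit $u(x)$ minus a tariff $\tfrac12x'Q_Rx-T'x$ satisfies (1) with $c=-\nabla u$. Section 5 derives (1) from market equilibrium.

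For an $n\times n$ matrix $A$, define
$$
J_r(A)\equiv\det(Q_r+A).
$$
Let $\mathcal A$ be a known, non-empty open set of matrices on which every $J_r$ is positive. It expresses what the researcher assumes about first-stage slopes, and may be arbitrarily small. We maintain three assumptions.

**Assumption 1** (Exogeneity and Exclusion). $(c,Y(\cdot))\perp(T,R)$.

**Assumption 2** (Rank). Some compact subset of $\mathcal A$ contains $\nabla c(x)$ for all units and all $x$.

**Assumption 3** (Support). The joint density $f_r(t)$ of $(T,R)$ is positive and continuous in $t$.

Assumption 2 ensures that (1) has a unique solution. A *population* is any distribution of $(c,Y(\cdot))$ that satisfies it. The dependence between $c$ and $Y(\cdot)$ is unrestricted. Two populations are *equivalent* if they generate the same distribution of the data. A parameter is *identified* if equivalent populations always agree on it.

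### 2.2 Identification Results

We first describe how the data weight each response type.

**Proposition 1.** *For every regime $r$ and measurable $g\ge0$,*
$$
\mathrm E\left[\frac{\mathbf 1[R=r]}{f_r(T)}\,g(Y,X,M)\right]=\mathrm E\int g\big(Y(x),x,c(x)\big)\,J_r(\nabla c(x))\,dx. \tag{2}
$$
*Two populations are equivalent if and only if they agree on the right side for all $r$ and $g$.*

After inverse density weighting, every unit appears at every treatment value. But it appears in proportion to $J_r(\nabla c(x))$, so units that respond little to the shift near $x$ are overrepresented there. This weight is unobserved, varies with $x$, and may be related to $Y(x)$.

The researcher can alter the weight by combining regimes. Call $\alpha\in\mathbb R^L$ a *contrast*, and let $J_\alpha\equiv\sum_r\alpha_rJ_r$. This is a known polynomial in the entries of $A$.

**Definition 1.** A function $\Psi$ of $(X,T,R)$ *assigns proper weights* to treatment 1 if each response type has a weight function $w_c\ge0$ with $\int w_c>0$ such that, in every population, $\mathrm E|\Psi|<\infty$ and
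$$
\mathrm E[\Psi Y]=\mathrm E\int w_c(x)\,\partial_1Y(x)\,dx\qquad\text{whenever }\mathrm E|\Psi Y|<\infty.
$$

When its moments exist, the IV estimand $\mathrm E[\Psi Y]/\mathrm E[\Psi X_1]$ is then a convex average of the effects of treatment 1. We also consider a much weaker goal that refers to no estimator.

**Definition 2.** The *sign is identified* if no population with $\partial_1Y(x)>0$ for all units and all $x$ is equivalent to one with $\partial_1Y(x)<0$ for all units and all $x$.

If the sign is not identified, no function of the data distribution is always a convex average of the effects. Both goals turn on the following properties of a contrast.

**Condition 1** (No Cross Effects). $J_\alpha(A)$ depends only on the first column of $A$.

**Condition 2** (Monotonicity). $J_\alpha(A)>0$ for all $A\in\mathcal A$.

A determinant is affine in each column, so Condition 1 means that $J_\alpha(A)=a+b'Ae_1$ for a known scalar $a$ and vector $b$. Condition 2 then says that the index $ax_1+b'c(x)$ increases in $x_1$ for every response type.

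**Proposition 2.** *Let $\mathcal A$ be convex. The following are equivalent.*

*(i) Some contrast satisfies Conditions 1 and 2.*

*(ii) Some $\Psi$ assigns proper weights to treatment 1.*

*(iii) The sign is identified.*

*Under (i), let $H$ and $\chi$ be any smooth, non-negative, non-zero functions with compact support, with $\chi=1$ if $n=1$. Then (ii) holds with*
$$
\Psi=-\frac{\alpha_R\,H'(aX_1+b'M)\,\chi(X_{-1})}{f_R(T)},\qquad w_c(x)=H\big(ax_1+b'c(x)\big)\,\chi(x_{-1}). \tag{3}
$$

For $n=L=1$, both conditions hold with $\alpha=1$. The index is then $T$, and (3) is a version of the result of Angrist, Graddy and Imbens (2000). For $n\ge2$, Condition 1 has content. It differs from the condition of the same name in Bhuller and Sigstad (2024), which restricts how agents behave. Condition 1 restricts only the matrices $Q_r$.

The weights in (3) still depend on the response type. The next result says when that dependence can be removed.

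**Proposition 3.** *The following are equivalent.*

*(i) Some contrast satisfies $J_\alpha\equiv1$.*

*(ii) The joint distribution of $(Y(x),c(x))$ is identified at every $x$.*

*(iii) $\mathrm E[Y(x)]$ is identified at some $x$, among populations with bounded outcomes.*

*Under (i), for bounded measurable $g$ that vanishes outside a bounded set of its last two arguments,*
$$
\mathrm E\left[\frac{\alpha_R}{f_R(T)}\,g(Y,X,M)\right]=\int\mathrm E\big[g(Y(x),x,c(x))\big]\,dx. \tag{4}
$$
*If (i) fails, then $\mathrm E[\partial_1Y(x)]$ and $\mathrm E[Y(x)-Y(x')]$ are not identified for any $x$ and $x'\ne x$.*

By (4), the signed weights $\alpha_R/f_R(T)$ turn the data into an experiment in which treatments are assigned uniformly at random. Equations (2) and (4) also hold for vector outcomes.

**Example 1.** Let $Q_r=q_rI$. With one treatment, $J_r(A)=q_r+A$. The unknown slope $A$ cancels in the difference between two regimes, so $\alpha=(-1,1)/(q_2-q_1)$ gives $J_\alpha\equiv1$. With two treatments,
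$$
J_r(A)=q_r^2+q_r\operatorname{tr}A+\det A.
$$
For three rates spaced $\Delta$ apart, $\alpha=(1,-2,1)/(2\Delta^2)$ removes both the trace and the determinant. $\square$

### 2.3 Testable Implications

Let $g\ge0$ be as in Proposition 3. By (2), the left side of (4) is non-negative for every contrast with $J_\alpha\ge0$ on $\mathcal A$, even though some $\alpha_r$ may be negative. It is zero for every contrast with $J_\alpha\equiv0$. In Example 1, one additional rate supplies such a contrast. These restrictions test Assumptions 1 and 2 jointly with the way regimes enter (1).

## 3 Special Cases

### 3.1 Ordinary Instruments and Few Regimes

The propositions imply two order conditions.

**Corollary 1.** *For any matrices $Q_r$ and any $\mathcal A$, the sign is not identified if $L<n$, and $\mathrm E[Y(x)]$ is not identified if $L<n+1$.*

Ordinary instruments have $L=1$. With two or more treatments, they therefore identify no convex average of the effects of a given treatment. This holds with full support. It also holds when every unit's first-stage Jacobian is close to the identity, so that each treatment responds monotonically, and mainly, to its own instrument.

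Nor does a longer list of ordinary instruments restore a general result. The distribution of $(Y,X)$ given $T=t$ is weakly continuous in $t$, so equivalent populations agree at every $t$. They remain equivalent when $T$ is any function of a larger instrument vector.

### 3.2 Designs That Attain the Bounds

**Corollary 2.** *Let $q_1,\dots,q_L$ be distinct.*

*(a) Suppose $Q_r=q_rI$. If $L\ge n+1$, then $J_\alpha\equiv1$ for*
$$
\alpha_r=\prod_{s\le n+1,\ s\ne r}\frac1{q_r-q_s}\quad(r\le n+1),\qquad\alpha_r=0\quad(r>n+1). \tag{5}
$$
*If $L\le n$ and $n\ge2$, the sign is not identified.*

*(b) Suppose $L=n$, $Q_r=\operatorname{diag}(q_0,q_r,\dots,q_r)$, and $q_0+A_{11}>0$ on $\mathcal A$. Then some contrast satisfies Conditions 1 and 2.*

Both bounds in Corollary 1 are thus sharp. For intuition, note that an infinitely steep tariff would force the same treatment on every unit, as an experiment does. The weight $\det(qI+A)$ is a polynomial in $q$, so its behavior at infinity can be computed exactly from $n+1$ finite values. Part (b) applies the same reasoning to treatments $2,\dots,n$ only, which in effect holds them fixed.

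## 4 If the Conditions Fail

### 4.1 Assumptions on the First Stage

A researcher without a suitable contrast can restrict heterogeneity, for example by assuming an additive first stage and using a control function. The data cannot confirm such an assumption. In the proof of Proposition 2, one population has a linear first stage with a common slope. The other has first-stage slopes arbitrarily close to that slope, and effects of the opposite sign.

The effects in this construction are small when the departures from linearity are small. The result thus rules out a general guarantee on the sign. It does not rule out informative bounds in a given application.

### 4.2 Limited Support

Suppose $f_r$ is positive and continuous only on an open set $\mathcal T_r$. Equation (4) remains valid for functions $g(y,x,u)$ whose support in $(x,u)$ is a compact set on which $Q_rx+u\in\mathcal T_r$ for all $r$. The distribution of $(Y(x),c(x))$ is then identified on the event
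$$
c(x)\in\bigcap_r(\mathcal T_r-Q_rx),
$$
and so is the probability $1-p(x)$ of this event. The distribution function of $Y(x)$ lies in a known band of width $p(x)$. If $c(x)$ has bounded support, a sufficiently wide bounded range of shifts gives point identification at $x$.

## 5 Application: Demand for Several Goods

Let the units be competitive markets for $n$ goods. Each market has its own continuously differentiable demand and supply functions $D,S:\mathbb R^n\to\mathbb R^n$. Call a population of markets *regular* if $-\nabla D$ and $\nabla S$ are uniformly bounded and their symmetric parts are uniformly positive definite. We impose no index structure and no symmetry.

Consumers pay prices $X$. Producers receive $q_RX-T$, where $T$ is a vector of unit taxes and $1-q_R<1$ is a common ad valorem rate with $L$ distinct values. The taxes are independent of $(D,S)$ and satisfy Assumption 3. The researcher observes taxes, prices and quantities. Market clearing, $D(X)=S(q_RX-T)$, is equation (1) with
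$$
Q_r=q_rI,\qquad c=-S^{-1}\circ D.
$$

**Corollary 3.** *Consider regular populations of markets.*

*(a) If $L\ge n+1$, the distributions of $D(x)$ and of $S(x)$ are identified at every price vector $x$.*

*(b) If $L\le n$ and $n\ge2$, then for any goods $j\ne k$ there are two equivalent populations such that $\partial_kD_j>0$ in every market of the first and $\partial_kD_j<0$ in every market of the second, at all prices. The same holds for $\partial_jD_j+1$.*

Part (a) delivers the average and the quantiles of demand for each good. It therefore gives the average effect of changing one price while all others are held fixed. Part (b) says that with one rate fewer, no estimand is guaranteed to be a convex average of own-price or cross-price slopes.

Two limits apply. Part (a) uses price taking, since under market power an ad valorem tax also scales an unknown markup. And the weights (5) are large when the rates are close together, so precise estimation will need well-separated rates. We do not study inference.

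## 6 Conclusion

With several continuous treatments and heterogeneous nonlinear responses, ordinary instruments do not identify even the sign of an effect. What the data identify depends on the linear combinations of the determinants $\det(Q_r+A)$. A positive combination without cross effects is necessary and sufficient for a properly weighted average effect. A non-zero constant combination is necessary and sufficient for the distribution of potential outcomes. A researcher who sets taxes or tariffs can meet the second condition with $n+1$ regimes, and with no fewer.

## A Appendix: Proofs

Write $J=(J_1,\dots,J_L)'$. We use Hadamard's theorem: a continuously differentiable map from $\mathbb R^n$ to itself whose Jacobian has a uniformly bounded inverse is a diffeomorphism.

***Proof* (Proposition 1).** By Assumption 2 and Hadamard's theorem, $x\mapsto Q_rx+c(x)$ is a diffeomorphism, with Jacobian determinant $J_r(\nabla c(x))>0$. Let $x_r(t)$ be its inverse. By Assumptions 1 and 3, the left side of (2) equals
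$$
\mathrm E\int g\big(Y(x_r(t)),x_r(t),c(x_r(t))\big)\,dt.
$$
Substituting $t=Q_rx+c(x)$ gives (2). In regime $r$ we have $T=Q_rX+M$, and $f_r$ is positive. So the left sides of (2) determine the distribution of the data, and conversely. $\square$

Both counterexamples build outcomes in the same way. For $|\lambda|\le\frac12$, let $y(\lambda,\cdot)$ be the quantile function of the density $(1+\lambda y)/2$ on $[-1,1]$. Given a random pair $(c,\lambda(\cdot))$ with $|\lambda(x)|\le\frac12$, set $Y(x)=y(\lambda(x),U)$, where $U$ is independent of the pair and uniform on $(0,1)$.

**Lemma A.1.** *We have $0<\partial y/\partial\lambda\le1$ and $\mathrm E[Y(x)]=\mathrm E[\lambda(x)]/3$. Two populations of this form are equivalent if, for all $x$ and all bounded measurable $g$, they agree on*
$$
\mathrm E\big[g(c(x))\,J(\nabla c(x))\big]\quad\text{and}\quad\mathrm E\big[g(c(x))\,\lambda(x)\,J(\nabla c(x))\big].
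$$

***Proof.*** The distribution function is $(y+1)/2+\lambda(y^2-1)/4$. Implicit differentiation gives $\partial y/\partial\lambda=(1-y^2)/(2+2\lambda y)\in(0,1]$. The mean of the density is $\lambda/3$. Given $(c,\lambda(\cdot))$, the density of $Y(x)$ is affine in $\lambda(x)$. So the two displayed moments determine the right side of (2). $\square$

***Proof* (Proposition 2).**

*(i) implies (ii).* Let $\xi_c(x)=ax_1+b'c(x)$. By Condition 2 and Assumption 2, each population has constants $\kappa>0$ and $\bar J$ such that
$$
\partial_1\xi_c(x)=J_\alpha(\nabla c(x))\ge\kappa,\qquad J_r(\nabla c(x))\le\bar J.
$$
Thus $\xi_c$ increases from $-\infty$ to $\infty$ along each line in direction $e_1$, and $w_c$ in (3) is non-zero with compact support. By (2),
$$
\mathrm E|\Psi|\le\frac{\bar J}{\kappa}\sum_r|\alpha_r|\int|H'|\int\chi<\infty.
$$
If $\mathrm E|\Psi Y|<\infty$, apply (2) to positive and negative parts, sum over regimes, and integrate by parts:
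$$
\mathrm E[\Psi Y]=-\mathrm E\int Y\,H'(\xi_c)\,\chi\,J_\alpha(\nabla c)\,dx=-\mathrm E\int Y\,\partial_1w_c\,dx=\mathrm E\int w_c\,\partial_1Y\,dx.
$$

*(ii) implies (iii).* Apply Definition 1 to the bounded outcome $\arctan Y$. The moment $\mathrm E[\Psi\arctan Y]$ is positive if all effects are positive, and negative if all are negative.

*(iii) implies (i).* Suppose (i) fails. Then $n\ge2$, since for $n=1$ any single regime satisfies both conditions. We construct two equivalent populations with opposite signs.

**Step 1: an algebraic consequence.** Let $\mathcal L\subset\mathbb R^{n+1}$ be the subspace of pairs $(a,b)$ such that $a+b'Ae_1\equiv J_\alpha(A)$ for some $\alpha$. The cone $\{s(1,Ae_1):s>0,\ A\in\mathcal A\}$ is open and convex. If it were disjoint from $\mathcal L^\perp$, a separating hyperplane would give an element of $\mathcal L$ that is positive on the cone, and (i) would hold. So there is $A_0\in\mathcal A$ such that $J_\alpha(A_0)=0$ for every contrast satisfying Condition 1.

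A *matching* is an injective map $\sigma$ from a set of columns $K_\sigma$ to the rows. Write $\partial_\sigma=\prod_{k\in K_\sigma}\partial/\partial A_{\sigma(k),k}$. Only matchings contribute to the Taylor expansion of a determinant. Let $\Sigma$ be the set of matchings that use some column other than the first.

If $\alpha$ is orthogonal to $\partial_\sigma J(A_0)$ for all $\sigma\in\Sigma$, then the expansion of $J_\alpha$ at $A_0$ involves only the first column. So $\alpha$ satisfies Condition 1 and is orthogonal to $J(A_0)$. Hence there are scalars $\mu_\sigma$ with
$$
J(A_0)=\sum_{\sigma\in\Sigma}\mu_\sigma\,\partial_\sigma J(A_0). \tag{A.1}
$$

**Step 2: response types for one matching.** For $\theta$ uniform on the circle, define
$$
B(h)\equiv\mathrm E[\sin\theta\,\sin(h\sin\theta)]=h\,\mathrm E[\cos^2\theta\,\cos(h\sin\theta)],
$$
where the equality is integration by parts. We have $B(0)=0$ and, for $|h|\le1$,
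$$
B'(h)=\mathrm E[\sin^2\theta\cos(h\sin\theta)]\ge\tfrac12\cos1>\tfrac14.
$$
So $B$ has a smooth inverse from $[-\frac14,\frac14]$ into $[-1,1]$, with bounded derivative. Let $m(x_1)=\frac14\tanh x_1$. The *semicircle law* is the distribution of $\sin\theta$ when $\theta$ is reweighted by $2\cos^2\theta$.

Fix $\sigma\in\Sigma$ and write $K=K_\sigma$. Choose $p\in K$ with $p\ge2$, and let $K'=K\setminus\{p\}$. Draw the following independently: uniform angles $\omega$ and $\theta_k$ for $k\in K$; semicircle variables $N_l$ for the rows $l\notin\sigma(K)$; and a vector $C$ with density $\rho(v)\propto e^{-|v|}$. Define
$$
h(x)=B^{-1}\Big(m(x_1)\prod_{k\in K'}\cos(x_k+\theta_k)\Big),\qquad s(x)=h(x)\sin(x_p+\theta_p),
$$
$$
c(x)=A_0x+C+\delta\Big[e_{\sigma(p)}\sin(\omega+s(x))+\sum_{k\in K'}e_{\sigma(k)}\sin(x_k+\theta_k)+\sum_{l\notin\sigma(K)}e_lN_l\Big],
$$
$$
\Lambda(x)=\cos\omega\,\cos(x_p+\theta_p).
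$$
The gradient of $s$ is uniformly bounded, so Assumption 2 holds for small $\delta>0$. Since $p\ge2$, the function $\Lambda$ does not depend on $x_1$.

**Step 3: their weighted moments.** Fix $x$, and set
$$
\psi=x_p+\theta_p,\qquad\varphi_p=\omega+s(x),\qquad\varphi_k=x_k+\theta_k\quad(k\in K').
$$
These angles are independent and uniform. The values $h=h(x)$ and $\nabla h(x)$ depend only on $(\varphi_k)_{k\in K'}$. The vector $V\equiv c(x)-A_0x$ is a function of
$$
\mathcal F\equiv\big(C,(N_l),(\sin\varphi_k)_{k\in K}\big).
$$
Given $\mathcal F$, the angle $\psi$ is uniform and the signs of the $\cos\varphi_k$ are fair, all mutually independent.

Let $A_1=A_0+\delta\sum_{k\in K'}\cos\varphi_k\,e_{\sigma(k)}e_k'$. Then
$$
\nabla c(x)=A_1+\delta\cos\varphi_p\;e_{\sigma(p)}\big(h\cos\psi\,e_p+\sin\psi\,\nabla h\big)'.
$$
A determinant is affine in row $\sigma(p)$. Writing $\dot J=\partial J/\partial A_{\sigma(p),p}$, we obtain
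$$
J(\nabla c(x))=J(A_1)+\delta\cos\varphi_p\,\big[h\cos\psi\,\dot J(A_1)+\sin\psi\,G\big], \tag{A.2}
$$
where $G$ depends only on $(\varphi_k)_{k\in K'}$. Both $J(A_1)$ and $\dot J(A_1)$ are affine in each $\cos\varphi_k$, $k\in K'$. Averaging (A.2) over $\psi$ and then over the signs gives
$$
\mathrm E[J(\nabla c(x))\mid\mathcal F]=J(A_0). \tag{A.3}
$$

Next multiply (A.2) by $\Lambda(x)=\cos(\varphi_p-h\sin\psi)\cos\psi$ and average over $\psi$. The reflection $\psi\mapsto\pi-\psi$ removes the terms with $J(A_1)$ and $G$. In the remaining term, expand the cosine of the difference. The reflection $\psi\mapsto-\psi$ removes the part containing $\sin(h\sin\psi)$. This leaves
$$
\delta\cos^2\varphi_p\,B(h)\,\dot J(A_1)=\delta\cos^2\varphi_p\;m(x_1)\Big(\prod_{k\in K'}\cos\varphi_k\Big)\dot J(A_1).
$$
Averaging over the signs keeps only the term of $\dot J(A_1)$ that contains every $\cos\varphi_k$, $k\in K'$. Therefore
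$$
\mathrm E[\Lambda(x)J(\nabla c(x))\mid\mathcal F]=\delta^{|K|}\,m(x_1)\,\partial_\sigma J(A_0)\prod_{k\in K}\cos^2\varphi_k. \tag{A.4}
$$

Let $\rho_\sigma$ be the density of $V$, which does not depend on $x$. Let $\rho_*$ be the density of $C+\delta N$, where $N$ has $n$ independent semicircle coordinates. Reweighting by $\prod_{k\in K}2\cos^2\varphi_k$ gives $V$ the density $\rho_*$, whatever the matching. So (A.3) and (A.4) yield, for bounded $g$,
$$
\mathrm E[g(V)J(\nabla c(x))]=J(A_0)\int g\rho_\sigma, \tag{A.5}
$$
$$
\mathrm E[g(V)\Lambda(x)J(\nabla c(x))]=(\delta/2)^{|K|}\,m(x_1)\,\partial_\sigma J(A_0)\int g\rho_*. \tag{A.6}
$$

**Step 4: the two populations.** Let $\rho_0$ be the average of the $\rho_\sigma$ over $\Sigma$. Both $\rho_0$ and $\rho_*$ are mixtures of translates of $\rho$ by at most $\delta\sqrt n$. Their ratio thus lies between $e^{-2\delta\sqrt n}$ and $e^{2\delta\sqrt n}$. Take $\delta$ small enough that $\frac34\le\rho_*/\rho_0\le2$.

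In the first population, draw $V$ with density $\rho_0$ and set
$$
c(x)=A_0x+V,\qquad\lambda(x)=\varepsilon\,m(x_1)\left[\frac{\rho_*(V)}{\rho_0(V)}-\frac12\right].
$$
In the second, draw $\sigma$ uniformly from $\Sigma$, take $(c,\Lambda)$ from Step 2, and set
$$
\lambda(x)=\varepsilon\left[|\Sigma|\,\mu_\sigma\,(2/\delta)^{|K_\sigma|}\Lambda(x)-\tfrac12m(x_1)\right].
$$
Choose $\varepsilon>0$ so that $|\lambda|\le\frac12$ in both. With $V=c(x)-A_0x$, both populations satisfy
$$
\mathrm E[g(V)J(\nabla c(x))]=J(A_0)\int g\rho_0,
$$
$$
\mathrm E[g(V)\lambda(x)J(\nabla c(x))]=\varepsilon\,m(x_1)\,J(A_0)\int g\,\big(\rho_*-\tfrac12\rho_0\big).
$$
This is immediate for the first population, and follows from (A.1), (A.5) and (A.6) for the second. By Lemma A.1 they are equivalent.

Since $m'>0$, we have $\partial_1\lambda>0$ everywhere in the first population and $\partial_1\lambda<0$ everywhere in the second. By Lemma A.1, $\partial_1Y$ has the same signs, so (iii) fails. For later use, note that $\nabla Y$ is uniformly bounded in both populations. $\square$

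***Proof* (Proposition 3).** Suppose (i) holds. For the stated $g$, the left side of (2) converges absolutely, because $1/f_r$ is bounded on bounded sets. Multiplying (2) by $\alpha_r$ and summing gives (4). For continuous, compactly supported $g_0$, the function $x\mapsto\mathrm E[g_0(Y(x),c(x))]$ is continuous. Equation (4) gives its integral over every ball, and hence its value at every point. This proves (ii), which implies (iii).

Suppose (i) fails. Since $\mathcal A$ is open and $J_\alpha$ is a polynomial, no $J_\alpha$ is a non-zero constant on $\mathcal A$. So any vector orthogonal to $(J(A),1)$ for all $A\in\mathcal A$ has last coordinate zero. It follows that there are $A_1,\dots,A_d\in\mathcal A$ and scalars $\mu_j$ with
$$
\sum_j\mu_jJ(A_j)=0,\qquad\sum_j\mu_j=1.
$$
Let $\zeta$ be any smooth function with compact support, and let $\eta$ be a smooth density with compact support, both on $\mathbb R^n$. Draw $j$ uniformly from $\{1,\dots,d\}$ and, independently, $V$ with density $\rho(v)\propto e^{-|v|}$. Set
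$$
c(x)=A_jx+V,\qquad\lambda(x)=\varepsilon\,d\,\mu_j\,\zeta(x)\,\frac{\eta(c(x))}{\rho(V)}.
$$
The vector $V$ is bounded wherever $\lambda(x)\ne0$. So $\lambda$ has a uniformly bounded gradient, and $|\lambda|\le\frac12$ for small $\varepsilon$. For bounded $g$,
$$
\mathrm E[g(c(x))\lambda(x)J(\nabla c(x))]=\varepsilon\,\zeta(x)\sum_j\mu_jJ(A_j)\int g\eta=0.
$$
The distribution of $c$ does not depend on $\varepsilon$, so by Lemma A.1 all small $\varepsilon$ give equivalent populations. Yet $\mathrm E[Y(x)]=\varepsilon\zeta(x)/3$ and $\mathrm E[\partial_1Y(x)]=\varepsilon\,\partial_1\zeta(x)/3$. Since $\zeta$ is arbitrary, (iii) fails and the last claim follows. $\square$

***Proof* (Corollary 1).** Suppose $L\le n$. Choose $A$ with $r$th column $-Q_re_r$ for each $r\le L$. Every $Q_r+A$ then has a zero column, so every $J_\alpha$ vanishes at $A$. No $J_\alpha$ is identically one, and Proposition 3 applies.

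Suppose $L<n$. Let column $r+1$ of $A$ be $-Q_re_{r+1}$ for each $r\le L$. Every $J_\alpha$ vanishes at $A$, whatever its first column. So Condition 1 forces $J_\alpha\equiv0$, which violates Condition 2. Apply Proposition 2 to any open ball inside $\mathcal A$. $\square$

***Proof* (Corollary 2).** By Lagrange interpolation, the weights (5) extract the coefficient on $q^n$ from any polynomial of degree at most $n$. For $\det(qI+A)$ that coefficient is one.

Now let $L\le n$ and $n\ge2$. The polynomial $J_\alpha$ is unchanged when the same permutation is applied to the rows and columns of $A$. If it depends only on the first column, it therefore also depends only on the second, and so is constant. By the previous proof it has a zero, so it vanishes identically. Apply Proposition 2 to any open ball inside $\mathcal A$.

For (b), $\det(\operatorname{diag}(q_0,q,\dots,q)+A)$ has degree at most $n-1$ in $q$, and the coefficient on $q^{n-1}$ is $q_0+A_{11}$. The Lagrange weights for $n$ points give $J_\alpha(A)=q_0+A_{11}$. $\square$

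***Proof* (Corollary 3).** In a regular population, $D$ and $S$ are diffeomorphisms by Hadamard's theorem. We have $\nabla c=-(\nabla S)^{-1}\nabla D$, and
$$
\det(q_rI+\nabla c)=\frac{\det(q_r\nabla S-\nabla D)}{\det\nabla S}.
$$
A matrix with a positive definite symmetric part has a positive determinant. By the uniform bounds, Assumption 2 holds with $\mathcal A=\{A:J_r(A)>0\text{ for all }r\}$. Corollary 2(a) and Proposition 3, with outcome $D(x)$, identify the distribution of $D(x)$.

For supply, the producer price $P=q_RX-T$ satisfies
$$
q_R^{-1}P-D^{-1}(S(P))=-T/q_R.
$$
This is (1) with treatment $P$, distinct rates $1/q_r$ and shift $-T/q_R$. The same argument identifies the distribution of $S(x)$, which proves (a).

For (b), relabel the goods so that the price of interest is the first. Let $\mathcal A$ be the open ball of radius $\frac14$ around $I$ in operator norm. By the proof of Corollary 2(a), statement (i) of Proposition 2 fails. Take the two populations constructed in the proof of that proposition. Choose $\gamma>0$ with $\gamma|\nabla Y|\le\frac14$ in both, and define
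$$
D(x)=-x+\gamma Y(x)e_j,\qquad S=D\circ(-c)^{-1}.
$$
Then $c=-S^{-1}\circ D$. Moreover $\|\nabla D+I\|\le\frac14$ and
$$
\|\nabla S-I\|\le\|\nabla D+\nabla c\|\,\|(\nabla c)^{-1}\|\le\tfrac12\cdot\tfrac43=\tfrac23,
$$
so both populations of markets are regular. Observed quantities are the same function of $(X,Y)$ in both, so they remain equivalent. Finally, $\partial_1D_j+\mathbf 1[j=1]=\gamma\,\partial_1Y$, which is positive everywhere in the first population and negative everywhere in the second. $\square$
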